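\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\!\restriction\!}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Fraisse}{Fra{\"{i}}ss{\'{e}}}
\newcommand{\Hubicka}{Hubi{\v{c}}ka}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}

\title[Big Ramsey structures from Milliken's theorem]{Fra{\"{i}}ss{\'{e}} classes with SDAP$^+$:\\ big Ramsey structures from Milliken's theorem}
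\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10, 05C55, 03C15}
\keywords{Ramsey theory, \Fraisse\ structure, big Ramsey degrees, big Ramsey structures, trees}

\begin{document}

\begin{abstract}
Coulson, Dobrinen and Patel proved that a \Fraisse\ structure with SDAP$^+$, in a finite language of arity at most two, has finite big Ramsey degrees and admits a big Ramsey structure. We give a short proof of this theorem. The hypothesis is used once, to show that the relations occurring between two $1$-types do not change when the types are extended. This lets us encode the structure in the full tree of words over a finite alphabet, where Milliken's theorem applies as it stands. A finite semigroup argument of \Hubicka\ and Zucker then gives the big Ramsey structure. No forcing, no Ramsey theorem for coding trees and no analysis of persistent similarity types is needed. The proof extends to free superpositions and lexicographic products.
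\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

How much of the following theorem survives when the monochromatic set is required to be a copy of a given infinite structure?

\begin{thm}[Ramsey, \cite{Ramsey}]
Every finite coloring of $[\om]^k$ is constant on $[N]^k$ for some infinite $N\sse\om$.
\end{thm}

Usually several colors have to be tolerated. For a finite substructure $\bA$ of a countable structure $\bK$, the \emph{big Ramsey degree} $T(\bA,\bK)$ is the least $t$ such that every finite coloring of the copies of $\bA$ takes at most $t$ values on some subcopy of $\bK$. If it exists for every $\bA$, then $\bK$ has \emph{finite big Ramsey degrees}. These degrees were determined for the rationals by Devlin \cite{Devlin}, following Laver. The Rado graph and its relatives were treated in \cite{Sauer06,LSV}, and the rationals with a partition into dense pieces in \cite{LNS}. In response to a question in \cite{KPT}, Zucker \cite{Zucker} introduced \emph{big Ramsey structures}, which record all the degrees in a single expansion.

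Coulson, Dobrinen and Patel brought these examples under one hypothesis. They introduced the Substructure Disjoint Amalgamation Property (SDAP), and wrote SDAP$^+$ for its conjunction with two conditions on the tree of $1$-types. Our purpose is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.2]{CDP}}]\label{thm.main}
Let $\bK$ be the limit of a \Fraisse\ class with SDAP in a finite relational language of arity at most two, and suppose that $\bK$ has the Diagonal Coding Tree Property and the Extension Property. Then $\bK$ has finite big Ramsey degrees and admits a big Ramsey structure. Consequently, $\Aut(\bK)$ has a metrizable universal completion flow, unique up to isomorphism.
\end{thm}

The proof in \cite{CDP}, revised in \cite{CDP1,CDP2}, establishes a Ramsey theorem for level sets of coding trees by forcing and the Erd\H{o}s--Rado theorem. A fusion argument extends it to antichains. One then builds an antichain representing $\bK$, shows that every similarity type persists in every subcopy, and verifies a coherence criterion of Zucker. We replace all of this by three steps.

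\begin{enumerate}
\item The hypothesis implies an amalgamation property that does not mention trees, which we call the \emph{Cell Property} (Section \ref{sec.trees}).
\item A structure with the Cell Property can be encoded in the full tree of words so that every strong subtree decodes to a subcopy. Milliken's theorem then bounds the degrees (Section \ref{sec.upper}).
\item A subcopy minimizing the number of types of quadruples carries a big Ramsey structure (Section \ref{sec.brs}).
\end{enumerate}

From \cite{CDP} we take only definitions, and of SDAP we use only that it includes disjoint amalgamation. Besides basic \Fraisse\ theory, we quote Milliken's theorem in its classical form and, as \cite{CDP} does, Zucker's theorem for the last sentence of Theorem \ref{thm.main}. The method gives a little more.

\begin{thm}\label{thm.more}
The conclusions of Theorem \ref{thm.main} hold for every structure obtained from structures with the Cell Property by finitely many free superpositions and lexicographic products.
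\end{thm}

This covers directly all the examples of arity at most two in \cite[Theorems 3.5 and 3.9]{CDP}, including the ordered expansions and the convexly ordered equivalence relations; see Remark \ref{rem.scope} for why this matters. Section \ref{sec.examples}, which treats the examples, is not needed for Theorem \ref{thm.main}.

We now discuss the ideas taken from earlier work. Coding vertices by words and applying Milliken's theorem is the method of Laver and of Sauer \cite{Sauer06}; see \cite[Chapter 6]{Todorcevic}. Our encodings are a variant of the weak bi-embeddings of \Hubicka\ and Zucker \cite[Theorem 3.10]{HZ}. Reading a relation from two words only when a consistency test is passed is an idea from \cite{Hubicka,BCHKNV}, and \cite{Hubicka} also treats free superpositions coordinatewise. Step (3) is the argument of \cite[Theorem 3.18]{HZ}, recently extended by Hu \cite{Hu}. We prove the case we need, in the language of canonical functions \cite{BP}. Todor\v{c}evi\'{c} and Unger \cite{TU} have recently removed forcing from related pigeonhole principles for the rationals and the Rado graph. Our contribution is step (1) and the decoding map in step (2).

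On the way to Theorem \ref{thm.main}, Coulson, Dobrinen and Patel list the degrees by similarity types of diagonal antichains \cite[Theorem 6.8]{CDP}. We bypass that separate result and do not reprove it. Here the exact degrees appear as the numbers of tree configurations in the subcopy chosen in step (3).

\section{Properties implying big Ramsey structures}\label{sec.prelim}

\subsection{\Fraisse\ theory and big Ramsey structures}

Throughout, $\bK$ is a \Fraisse\ structure with disjoint amalgamation in a finite relational language of arity at most two. Types are quantifier-free, and $\Emb(\bK)$ is the monoid of self-embeddings of $\bK$. We use the following standard facts \cite{Cameron}.
\begin{itemize}
\item A countable structure whose age is contained in that of $\bK$ embeds into $\bK$. If it is ultrahomogeneous and the ages are equal, it is isomorphic to $\bK$.
\item Disjoint amalgamation means that for finite $B$, the type over $B$ of any vertex outside $B$ has infinitely many realizations. It follows that $\bK\setminus B\cong\bK$, and that a finite set disjoint from $B$ can be moved off any given finite set by an automorphism fixing $B$ pointwise.
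\end{itemize}

If $\bK^*$ expands $\bK$ and $\iota$ is an injection into $\bK$, then $\bK^*\cdot\iota$ is the pullback of $\bK^*$ along $\iota$. Put $\bK^*(\bA)=\{\bK^*\cdot\iota:\iota\in\Emb(\bA,\bK)\}$.

\begin{defn}[Zucker, \cite{Zucker}]
A relational expansion $\bK^*$ of $\bK$ is a \emph{big Ramsey structure} if for each finite substructure $\bA$ of $\bK$,
\[
|\bK^*(\bA)|=T(\bA,\bK)\cdot|\Aut(\bA)|<\infty,
\]
and every member of $\bK^*(\bA)$ arises from an embedding of $\bA$ into any prescribed subcopy of $\bK$.
\end{defn}

\begin{thm}[Zucker, \cite{Zucker}]\label{thm.Zucker}
The automorphism group of a \Fraisse\ structure admitting a big Ramsey structure has a metrizable universal completion flow, unique up to isomorphism.
\end{thm}

\subsection{The Cell Property}

A \emph{sorting} of $\bK$ is a partition into finitely many \emph{sorts} such that $\bK$, with a predicate for each sort, is still a \Fraisse\ structure with disjoint amalgamation. Once a sorting is fixed, automorphisms are understood to preserve the sorts.

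The \emph{color} $\gamma(x)$ of a vertex is its $1$-type in the sorted structure. Thus each color $\gamma$ belongs to one sort, denoted $S_\gamma$, while a sort may have several colors. For $x\ne y$, let $e(x,y)$ record the binary relations holding of $(x,y)$ and of $(y,x)$, and put
\[
\lambda(x,y)=(\gamma(x),e(x,y)).
\]
The finitely many values of $\lambda$ are called \emph{letters}.

Let $B$ be a finite set of vertices. Two vertices $x,y\notin B$ are in the same \emph{cell over $B$} if they have the same sort and $\lambda(a,x)=\lambda(a,y)$ for all $a\in B$. The cells over $\emptyset$ are the sorts. By disjoint amalgamation, a color occurring in a cell occurs there infinitely often. For cells $s$ and $t$, let
\[
R(s,t)=\{\lambda(x,y):x\in s,\ y\in t,\ x\ne y\}.
\]

\begin{defn}[Cell Property]
$\bK$ has the \emph{Cell Property} if it has a sorting for which the following holds.
\begin{itemize}
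\item[$(*)$] Let $B\sse B'$ be finite, let $s,t$ be cells over $B$, and let $s'\sse s$ and $t'\sse t$ be cells over $B'$, with $s'=t'$ if $s=t$. Then $R(s',t')=R(s,t)$.
\end{itemize}
\end{defn}

For $s\ne t$, this is a restricted form of disjoint $3$-amalgamation \cite{Kruckman}. For a cell $t$, a vertex $a$ and a letter $b$, write $t[a,b]=\{y\in t\setminus\{a\}:\lambda(a,y)=b\}$.

\begin{fact}\label{fact.hom}
Let $s,t$ be cells over $B$, let $a\in s$, and let $b\in R(s,t)$ have first coordinate $\gamma(a)$. Then $t[a,b]$ is a cell over $B\cup\{a\}$.
\end{fact}

\begin{proof}
We need only check that it is nonempty. Take $x\in s$ and $y\in t$ with $\lambda(x,y)=b$. Since $x$ and $a$ have the same type over $B$, some automorphism fixing $B$ sends $x$ to $a$. It sends $y$ into $t[a,b]$.
\end{proof}

\subsection{Words and encodings}

Let $\Sigma$ be a finite nonempty alphabet, $W=\Sigma^{<\om}$ and $W_h=\Sigma^{\le h}$. We write $w\wedge w'$ for the longest common initial segment of two words. A map $f$ from $W$ or $W_h$ into $W$ is a \emph{strong embedding} if $|f(w)|$ depends only on $|w|$, and
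\[
f(w)\cat b\sse f(w\cat b)\qquad(b\in\Sigma)
\]
whenever both sides are defined. Strong embeddings are closed under composition, and their ranges are exactly the strong subtrees of $W$.

\begin{thm}[Milliken, \cite{Milliken}]\label{thm.Milliken}
Let $h<\om$, and let the strong embeddings $W_h\to W$ be finitely colored. There is a strong embedding $f:W\to W$ such that $fg$ has the same color for all strong embeddings $g:W_h\to W$.
\end{thm}

For a finite set $\Gamma$, strong embeddings act on $\Gamma\times W^d$ by fixing the first coordinate and acting on each word.

\begin{defn}[Encoding]
An \emph{encoding} of $\bK$ is a pair of maps
\[
\varphi:\bK\to\Gamma\times W^d,\qquad\psi:\Gamma\times W^d\to\bK,
\]
for some finite $\Sigma$, $\Gamma$ and $d\ge1$, such that $\psi f\varphi\in\Emb(\bK)$ for every strong embedding $f:W\to W$.
\end{defn}

For Theorem \ref{thm.main}, the case $d=1$ suffices.

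\section{Examples of \Fraisse\ structures with encodings}\label{sec.examples}

Theorem \ref{thm.encode} will show that the Cell Property yields an encoding. Let $\bQ_p$ be the rational order with a partition into $p\ge1$ dense pieces.

\begin{prop}\label{prop.basic}
Each $\bQ_p$ has the Cell Property. So does $\bK$ if its age is defined by forbidding structures with at most two vertices.
\end{prop}

\begin{proof}
For $\bQ_p$ use one sort. The cells are open intervals, and $R(s,t)$ depends only on whether $s<t$, $s=t$ or $s>t$. In the second case use the $1$-types as sorts. A permitted relation between two vertices can be combined with any types of these vertices over $B$, so $R(s,t)$ depends only on the sorts of $s$ and $t$.
\end{proof}

The \emph{free superposition} of $\bK_1$ and $\bK_2$, in disjoint languages $\mathcal L_1$ and $\mathcal L_2$, is the \Fraisse\ limit of the finite structures whose $\mathcal L_i$-reduct embeds into $\bK_i$ for $i=1,2$. When $\bK_1$ has no unary relations, the \emph{lexicographic product} $\bK_1[\bK_2]$ replaces each vertex of $\bK_1$ by a copy of $\bK_2$. Vertices in different copies are related as in $\bK_1$, and a new equivalence relation has the copies as its classes. Both operations produce \Fraisse\ structures with disjoint amalgamation.

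\begin{prop}\label{prop.closure}
If $\bK_1$ and $\bK_2$ have encodings, then so do their lexicographic product and their free superposition.
\end{prop}

\begin{proof}
Let $\varphi_i:\bK_i\to D_i$ and $\psi_i:D_i\to\bK_i$ be the encodings. We may assume that they use the same alphabet. Indeed, to enlarge $\Sigma$ to $\Sigma'$, precompose the decoding map with a letterwise retraction $\pi$ onto $\Sigma$; if $f$ is a strong embedding over $\Sigma'$, then $\pi f$ restricts to a strong embedding over $\Sigma$. Now $D=D_1\times D_2$ is again of the form $\Gamma\times W^d$, and $(\varphi_1\times\varphi_2,\psi_1\times\psi_2)$ encodes the lexicographic product.

Let $\bK$ be the free superposition. Embed its $\mathcal L_i$-reduct into $\bK_i$ by $j_i$, and put $\varphi(x)=(\varphi_1j_1(x),\varphi_2j_2(x))$. For each $i$, give $D$ an $\mathcal L_i$-structure whose age is contained in that of $\bK_i$, as follows. A point $p=(p_1,p_2)$ has the type of $\psi_i(p_i)$, and a pair $(p,q)$ has the type of $(\psi_i(p_i),\psi_i(q_i))$ whenever these two vertices are distinct. This can be done on finite subsets of $D$, because disjoint amalgamation lets us duplicate a vertex while keeping its type over the others. By compactness it can be done on $D$. The resulting $(\mathcal L_1\cup\mathcal L_2)$-structure has an embedding $\psi$ into $\bK$. Since each $\psi_if\varphi_ij_i$ is an $\mathcal L_i$-embedding, $\psi f\varphi\in\Emb(\bK)$.
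\end{proof}

In arity at most two, Proposition \ref{prop.basic} covers the unrestricted classes of \cite{CDP}, the classes defined by irreducible and $3$-irreducible forbidden structures, and the $n$-partite graphs. Their ordered expansions are free superpositions with $\bQ$. The structure $\bQ_\bQ$ is $\bQ[\bQ]$, and the limits of the classes $\mathcal{COE}_{n,p}$ are the iterated products $\bQ[\bQ[\cdots[\bQ_p]\cdots]]$. Finitely many independent linear orders, which are left untreated in \cite{CDP}, form a free superposition of copies of $\bQ$.

\section{From coding trees of $1$-types to cells}\label{sec.trees}

\subsection{The hypotheses}

We recall what we need from \cite[Sections 4 and 5]{CDP}, writing types as sequences. Enumerate $\bK$ as $\langle v_m:m<\om\rangle$. The \emph{coding node} of $y=v_m$ is
\[
c(y)=\langle\rho(y),e(v_0,y),\dots,e(v_{m-1},y)\rangle .
\]
There are two versions of the tree of $1$-types. In $\mathbb S$, the entry $\rho(y)$ is the $1$-type of $y$, and in $\mathbb U$ it is a constant. What follows applies to both. The nodes are the nonempty initial segments of coding nodes, and $\prec$ is their lexicographic order.

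A \emph{subtree} is a set of nodes, with a distinguished set of coding nodes, that is closed under meets and under restriction to the lengths of its coding nodes and its \emph{splitting nodes} (meets of incomparable nodes). These lengths define its levels, numbered from $0$, and $r_k(A)$ is the union of the first $k$ levels of $A$. A \emph{similarity} is a bijection preserving $\prec$, meets, extension, comparisons of length, coding nodes with the $1$-types of their vertices, and the entries $t(|c|)$ for coding nodes $c$ shorter than $t$. Since $c(y)(|c(x)|)=e(x,y)$ when $x$ precedes $y$, a similarity induces an isomorphism between the structures represented by the coding nodes.

The Diagonal Coding Tree Property \cite[Definitions 4.21 and 4.23]{CDP} provides a subtree $\bT$, with coding nodes $c(u_0),c(u_1),\dots$ in order of length, that satisfies (T1)--(T3) below. Put $J_n=\{u_0,\dots,u_{n-1}\}$. For $n\ge1$, let $X_n$ be the set of initial segments of length $|c(u_{n-1})|+1$ of nodes of $\bT$, and for $t\in X_n$ let $V(t)=\{u_m:t\sse c(u_m)\}$.
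\begin{itemize}
\item[(T1)] Every node of $\bT$ has two incomparable extensions in $\bT$. Splitting is binary, and no two among the splitting and coding nodes have the same length.
\item[(T2)] The structure $\bJ$ on $\{u_n:n<\om\}$ is isomorphic to $\bK$.
\item[(T3)] The nodes in $X_n$ correspond bijectively to the $1$-types over $J_n$. That is, the sets $V(t)$, $t\in X_n$, are the classes into which $\bJ\setminus J_n$ is divided by the values of $\rho$ and of $e(u_i,\cdot)$, $i<n$.
\end{itemize}
Here (T3) is clause (2) of \cite[Definition 4.21]{CDP}, as spelled out in Remark 4.25 there. Clause (3) will not be used.

The Extension Property \cite[Definition 5.5]{CDP} is a disjunction of two conditions. The second comes with a labeling of the splitting nodes of $\bT$; under the first, give them all the same label. We apply the property only to initial segments without coding nodes. For these, a \emph{$+$-similarity} is a similarity that takes the splitting node of $\bT$ in the top level to a splitting node of $\bT$. Condition (1) and condition (2a) of that definition each contain the following statement.
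\begin{itemize}
\item[(E)] Let $A$ be a subtree of $\bT$ and $k\ge1$. Suppose that levels $0,\dots,k$ of $A$ are splitting levels, and let $z$ be the splitting node in level $k$. Let $B\sse\bT$ be the image of $r_k(A)$ under a label-preserving $+$-similarity. Among the immediate successors of the top nodes of $B$, let $s$ be the one corresponding to the branch through $z$. Then
\begin{itemize}
\item[(a)] every node of $\bT$ extending $s$ extends to a splitting node with the label of $z$;
\item[(b)] $B$ end-extends in $\bT$ to a similarity copy of $A$.
\end{itemize}
\end{itemize}
(Under condition (1), part (a) is just (T1).)

\subsection{Deriving the Cell Property}

Fix $N\ge1$ such that some splitting node of $\bT$ is shorter than the nodes in $X_N$. The next lemma is our only use of (E). The idea is to slide one level of a finite subtree upward.

\begin{lem}\label{lem.slide}
Let $N\le n\le n'$, and for each $t\in X_n$ choose an extension $t'\in X_{n'}$. Then every finite $F\sse\bJ\setminus J_n$ has an embedding into $\bJ$ that maps $F\cap V(t)$ into $V(t')$ for all $t\in X_n$.
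\end{lem}

\begin{proof}
Let $\ell$ be the length of the nodes in $X_n$. Choose $h$ so that at least two splitting nodes of $\bT$ have length in $[\ell,h)$. Automorphisms of $\bJ$ fixing $J_n$ preserve each $V(t)$, so we may assume that the coding nodes of $F$ have length at least $h$. Enlarge $F$ so that every initial segment of length $h$ of a node of $\bT$ is extended by one of these coding nodes, and let $A$ be the subtree they generate.

Below length $h$, the levels of $A$ are exactly the splitting levels of $\bT$. Let level $k$ be the first one of length at least $\ell$. Then $k\ge1$, and levels $0,\dots,k+1$ of $A$ are splitting levels. Level $k$ consists of one node $z_t$ above each $t\in X_n$; let $z_{t_0}$ be its splitting node.

By (E)(a), applied to $r_k(A)$ itself, $t_0'$ extends to a splitting node $z'_{t_0}$ with the label of $z_{t_0}$. Extend each other $t'$ to a node $z'_t\in\bT$ of the same length. The map that fixes $r_k(A)$ and sends $z_t$ to $z'_t$ is a label-preserving $+$-similarity on $r_{k+1}(A)$, because $z_t$ and $z'_t$ both extend $t$ and no coding nodes are involved. By (E)(b), applied with $k+1$, its image end-extends to a similarity copy of $A$. The similarity from $A$ to this copy preserves levels and $\prec$, so it sends $z_t$ to $z'_t$. It therefore induces the required embedding.
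\end{proof}

\begin{thm}\label{thm.cell}
Under the hypotheses of Theorem \ref{thm.main}, $\bK$ has the Cell Property.
\end{thm}

\begin{proof}
Let $\bK'=\bJ\setminus J_N$, which is isomorphic to $\bK$, and take as sorts the sets $V(t)$, $t\in X_N$. This is a sorting, since by (T3) types in the sorted structure amount to types in $\bJ$ over $J_N$. For $n\ge N$ put $B_n=J_n\setminus J_N$. The cells of $\bK'$ over $B_n$ are the sets $V(t)$, $t\in X_n$. We verify $(*)$ for three kinds of base $B$.

\emph{Case 1: $B=B_n$.} Clearly $R(s',t')\sse R(s,t)$. For the converse we may shrink $s'$ and $t'$ to cells over some $B_{n'}\supseteq B'$, keeping them equal if they were equal. Now apply Lemma \ref{lem.slide} to a pair witnessing a given letter of $R(s,t)$. Note that this case includes $B=B_N=\emptyset$.

\emph{Case 2: $B=\{a\}$.} Say $a=u_m$. Inside each sort choose one cell over $B_m$, with one of the chosen cells containing $a$, and let $\bH$ be their union. As a sorted structure, $\bH$ is ultrahomogeneous: a finite partial isomorphism of $\bH$ extends to an automorphism of $\bK'$ fixing $B_m$, and this preserves $\bH$. By Lemma \ref{lem.slide}, $\bH$ has the same age as the sorted structure $\bK'$. So there is an isomorphism $\iota:\bK'\to\bH$, and we may arrange that $\iota(a)=a$. It maps cells over $\{a\}$ onto cells over $B_{m+1}$, maps cells over $B'$ onto cells over $B_m\cup\iota[B']$, and preserves $R$. Hence $(*)$ follows from Case 1.

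\emph{Case 3: $B$ is arbitrary.} If $s=t$, or if $s$ and $t$ lie in different sorts, then by Case 1 both $R(s,t)$ and $R(s',t')$ equal the value of $R$ on the corresponding sorts. Otherwise $s$ and $t$ lie in distinct cells over $\{a\}$ for some $a\in B$, and by Case 2 both equal the value of $R$ on those cells.
\end{proof}

\begin{rem}\label{rem.scope}
Lemma \ref{lem.slide} shows that the Extension Property, as defined in \cite{CDP}, fails for some structures to which it is attributed in Lemmas 4.31 and 5.8 there. In the ordered Rado graph, take distinct $s,t\in X_n$ describing the same interval. There are $x\in V(s)$ and $y\in V(t)$ with $x<y$, yet $s$ and $t$ have extensions with $V(t')<V(s')$. In $\bQ_\bQ$, some $V(t)$ meets infinitely many equivalence classes, yet $t$ has an extension with $V(t')$ inside one class. (In \cite{CDP1,CDP2}, $\bQ_\bQ$ is moved to a separate labeled hypothesis.) The conclusion of Theorem \ref{thm.main} nevertheless holds for all these examples, by Theorem \ref{thm.more}.
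\end{rem}

\section{Upper bounds for big Ramsey degrees}\label{sec.upper}

A vertex will be coded by the word listing its relations to earlier vertices. Most words code nothing, yet all must be decoded. We decode a word by obeying each of its letters whenever this is consistent. The Cell Property will guarantee that the letters which matter are obeyed.

\begin{thm}\label{thm.encode}
If $\bK$ has the Cell Property, then $\bK$ has an encoding with $d=1$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of letters and $\Gamma$ the set of colors. Enumerate $\bK$ as $\langle v_n:n<\om\rangle$, and put
\[
w_n=\langle\lambda(v_m,v_n):m<n\rangle,\qquad\varphi(v_n)=(\gamma(v_n),w_n).
\]

\emph{Construction of $\psi$.} By recursion on $n$ we define a finite set $B_n$ and, for each sort $S$ and each $w\in\Sigma^n$, a cell $\theta(S,w)\sse S$ over $B_n$. Begin with $B_0=\emptyset$ and $\theta(S,\emptyset)=S$.

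Suppose that stage $n$ is done. By $(*)$, a cell $s\sse S$ satisfies $R(s,s)=R(S,S)$, so it contains infinitely many vertices of each color occurring in $S$. Hence we can choose pairwise distinct vertices
\[
\psi(\gamma,w)\in\theta(S_\gamma,w)\ \text{ of color }\gamma\qquad(\gamma\in\Gamma,\ w\in\Sigma^n).
\]
Let $B_{n+1}$ consist of $B_n$ and these vertices.

Fix a sort $S$, a word $w\in\Sigma^n$ and a letter $b$ with first coordinate $\gamma$, and let $t=\theta(S,w)$. Call $p\in\Sigma^n$ \emph{relevant to $(S,w,b)$} if the cell $s=\theta(S_\gamma,p)$ satisfies
\[
b\in R(s,t),\qquad\text{and}\qquad p=w\ \text{ or }\ s\ne t.
\]
We choose $\theta(S,w\cat b)\sse t$ to be a cell over $B_{n+1}$ such that
\begin{equation}\label{eq.obey}
\lambda(\psi(\gamma,p),y)=b\quad\text{for all relevant $p$ and all }y\in\theta(S,w\cat b).
\end{equation}
To see that this is possible, list the vertices $\psi(\gamma,p)$ with $p$ relevant as $a_1,\dots,a_k$, starting with $\psi(\gamma,w)$ if $w$ is relevant. Then only $a_1$ can lie in $t$. Put $t_0=t$ and $t_j=t_{j-1}[a_j,b]$. Suppose that $t_{j-1}$ is a cell over $B_n\cup\{a_1,\dots,a_{j-1}\}$, and let $s_j$ be the cell of $a_j$ over this set. Then $b\in R(s_j,t_{j-1})$, by relevance when $j=1$, and by relevance and $(*)$ when $j>1$. By Fact \ref{fact.hom}, $t_j$ is a cell over $B_n\cup\{a_1,\dots,a_j\}$. Any cell over $B_{n+1}$ contained in $t_k$ now satisfies \eqref{eq.obey}.

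\emph{Verification.} Let $f$ be a strong embedding and $\eta=\psi f\varphi$. This map preserves colors. Fix $x=v_m$ and $y=v_n$ with $m<n$, lying in sorts $S'$ and $S$ respectively, and put
\[
b=\lambda(x,y),\quad p=f(w_m),\quad q=f(w_n\re m),\quad s=\theta(S',p),\quad t=\theta(S,q).
\]
Then $|p|=|q|$ and $q\cat b\sse f(w_n)$. Thus $\eta(x)=\psi(\gamma(x),p)$ and $\eta(y)\in\theta(S,q\cat b)$. It suffices to show that $p$ is relevant to $(S,q,b)$, for then \eqref{eq.obey} gives $\eta(x)\ne\eta(y)$ and $\lambda(\eta(x),\eta(y))=b$.

\emph{Case 1: $S'\ne S$, or $w_m=w_n\re m$.} Either $s$ and $t$ lie in different sorts, or $p=q$ and $s=t$. In both situations $(*)$ gives $R(s,t)=R(S',S)$, which contains $b$. So $p$ is relevant.

\emph{Case 2: $S'=S$, and $w_m\ne w_n\re m$.} Let $k<m$ be least such that the letters $b_0=\lambda(v_k,x)$ and $b_1=\lambda(v_k,y)$ differ. Put
\[
\gamma=\gamma(v_k),\qquad w=f(w_m\re k),\qquad a=\psi(\gamma,w).
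\]
Then $w\cat b_0\sse p$ and $w\cat b_1\sse q$. As in Case 1, $R(\theta(S_\gamma,w),\theta(S,w))=R(S_\gamma,S)$, and this set contains $b_0$ and $b_1$. So $w$ is relevant to both $(S,w,b_0)$ and $(S,w,b_1)$, and \eqref{eq.obey} gives
\[
s\sse S[a,b_0],\qquad t\sse S[a,b_1].
\]
The right-hand sides are distinct cells over $\{a\}$, so $s\ne t$. An automorphism sending $v_k$ to $a$ sends $x$ and $y$ into these two cells, so $b\in R(S[a,b_0],S[a,b_1])$. Since $s$ and $t$ are cells over $B_{|p|}$, which contains $a$, condition $(*)$ gives $b\in R(s,t)$. So $p$ is relevant.
\end{proof}

Given any encoding $(\varphi,\psi)$, write $\varphi_i(x)$ for the $i$-th word of $\varphi(x)$. Let $\bK^\sharp$ be the expansion of $\bK$ by an arbitrary linear order, unary predicates for the $\Gamma$-coordinate of $\varphi$, and, for all indices $i,j,k,l$ and all $b\in\Sigma$, the relations
\begin{gather*}
|\varphi_i(x)\wedge\varphi_j(y)|\le|\varphi_k(x')\wedge\varphi_l(y')|,\\
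\text{$\varphi_k(z)$ has the letter $b$ in position $|\varphi_i(x)\wedge\varphi_j(y)|$.}
\end{gather*}
Repeated arguments are allowed. The language of $\bK^\sharp$ is finite and has arity at most four. From now on, $\tp$ denotes types in $\bK^\sharp$.

\begin{thm}[Upper Bounds]\label{thm.upper}
Suppose that $\bK$ has an encoding. For every finite coloring $\chi$ of the $n$-tuples of $\bK$, there is $\zeta\in\Emb(\bK)$ such that $\chi(\zeta\bar x)$ depends only on $\tp(\bar x)$.
\end{thm}

\begin{proof}
Given a finite tuple of words $w^1,\dots,w^r$, let $\ell_0<\dots<\ell_h$ list the lengths $|w^i\wedge w^j|$, including those with $i=j$. Let $\sigma^i\in W_h$ be the subword of $w^i$ formed by its letters in positions $\ell_0,\ell_1,\dots$. Call $(\sigma^1,\dots,\sigma^r)$ the \emph{shape} of the tuple.

There is a strong embedding $g:W_h\to W$ with $g(\sigma^i)=w^i$ for all $i$. Indeed, let $g(\emptyset)$ be the common initial segment of length $\ell_0$. Suppose that $g(\sigma)$ has been defined and has length $\ell_m$, where $m<h$. The words $w^i$ extending $g(\sigma)\cat b$ neither end nor separate before length $\ell_{m+1}$. Let $g(\sigma\cat b)$ be their common initial segment of that length, or any extension of $g(\sigma)\cat b$ of that length if there are no such words. By induction, $g(\sigma^i\re m)=w^i\re\ell_m$ for all $m\le|\sigma^i|$.

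The type $\tau$ of an $n$-tuple $\bar x$ determines the $\Gamma$-coordinates of $\varphi(\bar x)$ and the shape of its $nd$ words. So there are $h_\tau$ and $\bar\sigma_\tau\in(\Gamma\times W_{h_\tau}^d)^n$ such that, for every $\bar x$ of type $\tau$, we have $\varphi(\bar x)=g\bar\sigma_\tau$ for some strong embedding $g:W_{h_\tau}\to W$. Color such embeddings $g$ by $\chi(\psi g\bar\sigma_\tau)$. Apply Theorem \ref{thm.Milliken} successively for the finitely many types $\tau$, and compose the results. This gives a strong embedding $f$ such that $\chi(\psi fg\bar\sigma_\tau)$ depends only on $\tau$. Take $\zeta=\psi f\varphi$.
\end{proof}

\section{Big Ramsey degrees and structures}\label{sec.brs}

We finish with the argument of \Hubicka\ and Zucker \cite[Theorem 3.18]{HZ}.

\begin{thm}\label{thm.brs}
If $\bK$ has an encoding, then $\bK$ has finite big Ramsey degrees, and $\bK^*=\bK^\sharp\cdot\eta$ is a big Ramsey structure for some $\eta\in\Emb(\bK)$.
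\end{thm}

\begin{proof}
Let $\Theta$ be the finite set of types of quadruples realized in $\bK^\sharp$, repetitions allowed. Call $\xi\in\Emb(\bK)$ \emph{canonical} if there is a map $\hat\xi:\Theta\to\Theta$ with $\tp(\xi\bar x)=\hat\xi(\tp(\bar x))$ for all quadruples $\bar x$. The identity is canonical, and a composition of canonical embeddings is canonical and induces the composed map. Choose a canonical $\eta$ for which $I=\hat\eta[\Theta]$ has least possible size, and put $\bK^*=\bK^\sharp\cdot\eta$. This is an expansion of $\bK$.

We claim that every subcopy $\zeta[\bK]$ contains the range of a self-embedding of $\bK^*$. By Theorem \ref{thm.upper}, applied to the coloring $\bar x\mapsto\tp(\zeta\bar x)$, there is $\zeta_1\in\Emb(\bK)$ such that $\zeta\zeta_1$ is canonical. Then $\xi=\eta\zeta\zeta_1$ is canonical and $\hat\xi[I]\sse I$. Also $\hat\xi[I]$ is the range of the map induced by $\xi\eta$, so it has at least $|I|$ elements. Thus $\hat\xi$ permutes $I$, and $\hat\xi^m$ is the identity on $I$ for some $m\ge1$. Let $\zeta'=\zeta\zeta_1\xi^{m-1}\eta$. Then $\eta\zeta'=\xi^m\eta$, and hence
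\[
\tp(\eta\zeta'\bar x)=\tp(\eta\bar x)\quad\text{for all quadruples }\bar x.
\]
As all arities are at most four, $\zeta'$ is a self-embedding of $\bK^*$. Its range lies in $\zeta[\bK]$, which proves the claim.

Fix a finite substructure $\bA$ of $\bK$, and let $t$ be the number of isomorphism types that $\bK^*$ induces on copies of $\bA$. It is finite, since the language is finite. Regard a finite coloring of the copies of $\bA$ as a coloring of the tuples enumerating them, give all other tuples of that length one further color, and take $\zeta$ as in Theorem \ref{thm.upper}. For a copy $\bA'$ of $\bA$, the color of $\zeta\eta[\bA']$ depends only on the isomorphism type of $\bK^*$ on $\bA'$. So the subcopy $\zeta\eta[\bK]$ carries at most $t$ colors.

By the claim, every member of $\bK^*(\bA)$, and hence each of the $t$ isomorphism types, occurs in every subcopy of $\bK$. Therefore $T(\bA,\bK)=t$. Finally, $\bK^*$ includes a linear order, so $\Aut(\bA)$ acts freely on $\bK^*(\bA)$. The orbits are the $t$ isomorphism types, so $|\bK^*(\bA)|=T(\bA,\bK)\cdot|\Aut(\bA)|$.
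\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.more}]
The structure has an encoding: by Theorems \ref{thm.cell} and \ref{thm.encode} in the first case, and by Theorem \ref{thm.encode} and Proposition \ref{prop.closure} in the second. Apply Theorems \ref{thm.brs} and \ref{thm.Zucker}.
\end{proof}

\section{Concluding remarks and open problems}

Our proof uses SDAP only through disjoint amalgamation, and SDAP could not replace the two conditions on trees. Let $\bH$ be any \Fraisse\ structure in a finite language of binary relations, and replace each of its vertices by an infinite equivalence class. The resulting structure has SDAP, since the relation between two vertices is fixed once each has a classmate among the parameters. On the other hand, colorings of $\bH$ lift to it, and each of its subcopies projects onto a subcopy of $\bH$. So it has an infinite big Ramsey degree whenever $\bH$ does, and such $\bH$ exist \cite{Sauer03}.

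\begin{question}
Which \Fraisse\ structures of arity at most two have an encoding? Can this be recognized from an amalgamation property of the age?
\end{question}

The embedding $\eta$ in Theorem \ref{thm.brs} is found by minimization, so the proof does not list the shapes that survive in $\bK^*$.

\begin{problem}
Describe these shapes for a free superposition in terms of the shapes for its two factors.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCHKNV}
M. Balko, D. Chodounsk\'y, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il, and L. Vena, \emph{Big Ramsey degrees and forbidden cycles}, arXiv:2105.12184.

\bibitem{BP}
M. Bodirsky and M. Pinsker, \emph{Reducts of Ramsey structures}, Model Theoretic Methods in Finite Combinatorics, Contemp. Math., vol. 558, Amer. Math. Soc., 2011, pp. 489--519.

\bibitem{Cameron}
P. J. Cameron, \emph{Oligomorphic permutation groups}, Cambridge University Press, 1990.

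\bibitem{CDP}
R. Coulson, N. Dobrinen, and R. Patel, \emph{\Fraisse\ classes with simply characterized big Ramsey structures}, arXiv:2010.02034. Numbering refers to the version with this title.

\bibitem{CDP1}
R. Coulson, N. Dobrinen, and R. Patel, \emph{\Fraisse\ structures with SDAP$^+$, Part I: Indivisibility}, arXiv:2207.06393.

\bibitem{CDP2}
R. Coulson, N. Dobrinen, and R. Patel, \emph{\Fraisse\ structures with SDAP$^+$, Part II: Simply characterized big Ramsey structures}, arXiv:2207.06505.

\bibitem{Devlin}
D. Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, Ph.D. thesis, Dartmouth College, 1979.

\bibitem{Hu}
Y. Hu, \emph{Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.

\bibitem{Hubicka}
J. Hubi\v{c}ka, \emph{Big Ramsey degrees using parameter spaces}, Adv. Math. \textbf{478} (2025); arXiv:2009.00967.

\bibitem{HZ}
J. Hubi\v{c}ka and A. Zucker, \emph{A survey on big Ramsey structures}, arXiv:2407.17958.

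\bibitem{KPT}
A. S. Kechris, V. G. Pestov, and S. Todorcevic, \emph{\Fraisse\ limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem{Kruckman}
A. Kruckman, \emph{Disjoint $n$-amalgamation and pseudofinite countably categorical theories}, Notre Dame J. Form. Log. \textbf{60} (2019), 139--160.

\bibitem{LNS}
C. Laflamme, L. Nguyen Van Th\'e, and N. Sauer, \emph{Partition properties of the dense local order and a colored version of Milliken's theorem}, Combinatorica \textbf{30} (2010), 83--104.

\bibitem{LSV}
C. Laflamme, N. Sauer, and V. Vuksanovic, \emph{Canonical partitions of universal structures}, Combinatorica \textbf{26} (2006), 183--205.

\bibitem{Milliken}
K. R. Milliken, \emph{A Ramsey theorem for trees}, J. Combin. Theory Ser. A \textbf{26} (1979), 215--237.

\bibitem{Ramsey}
F. P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. \textbf{30} (1930), 264--286.

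\bibitem{Sauer03}
N. Sauer, \emph{Canonical vertex partitions}, Combin. Probab. Comput. \textbf{12} (2003), 671--704.

\bibitem{Sauer06}
N. Sauer, \emph{Coloring subgraphs of the Rado graph}, Combinatorica \textbf{26} (2006), 231--253.

\bibitem{Todorcevic}
S. Todorcevic, \emph{Introduction to Ramsey spaces}, Princeton University Press, 2010.

\bibitem{TU}
S. Todor\v{c}evi\'{c} and S. Unger, \emph{Ramsey theory for trees without amalgamation}, arXiv:2612.00253.

\bibitem{Zucker}
A. Zucker, \emph{Big Ramsey degrees and topological dynamics}, Groups Geom. Dyn. \textbf{13} (2019), 235--276.

\end{thebibliography}

\end{document}
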